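\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\bze}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
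\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Exact Range of the Fractional Brownian Motion Limit in Turbulent Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} We determine exactly how far the fractional Brownian motion limit of Fannjiang and Komorowski extends, for every bounded amplitude of the velocity. One parameter decides. As it tends to zero, to a positive number or to infinity, the rescaled particle converges to fractional Brownian motion, to a non-Gaussian process or to zero.

\medskip
{\bf Abbreviated title} Range of the fractional Brownian limit.

\section{Introduction}

A particle carried by a random incompressible flow of amplitude $\ep>0$ in $\R^d$, $d\geq2$, obeys
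\begin{equation}\label{ode}
\frac{d\bx(t)}{dt}=\ep\vV(t,\bx(t)),\qquad \bx(0)=\bze .
\end{equation}
Fannjiang and Komorowski \cite{FK1} studied a family of Gaussian flows, indexed by two exponents $\al,\bt$, for which the Taylor-Kubo integral $\int_0^\infty\bE[\vV(t,\bze)\otimes\vV(0,\bze)]dt$ is infinite. They proved that $\bx(t\ep^{-1/H})$ tends, as $\ep\to0$, to a fractional Brownian motion (FBM) with an explicit Hurst exponent $H>1/2$. On this time scale the particle covers only a distance of order one. One would like to know how much longer the approximation lasts, and above all what happens when $\ep=1$.

The non-rigorous phase diagram of Fannjiang \cite{F} addresses the case $\ep=1$. It predicts the same FBM for $\al+2\bt<2$, and an FBM with exponent $1/(2-\al)$ for $\al+2\bt\geq2$, $0<\al<1$. The FBM limit and the underlying frozen path approximation were pursued further in \cite{FK2,FK3}. In the presence of molecular diffusion, bounds on the mean square displacement were proved in \cite{KO}, and in \cite{FW} for $d=2$, $\al=0$. The exponent $1/(2-\al)$ has been established for steady flows with molecular diffusion and small $\al$ in \cite{ABK}. In this paper we find the exact boundary of validity of the limit in \cite{FK1}. We also show that a limit still exists on the boundary and that it is not Gaussian.

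The flows are those of \cite{FK1}. Write $\Pi(\bk)=\mathbf{I}-\bk\otimes\bk/|\bk|^2$.
\begin{itemize}
\item[H 1)] The field $\vV$ is Gaussian, has mean zero and is stationary in $(t,\bx)$.
\item[H 2)] Its covariance is
\begin{equation}\label{cov}
\bE[\vV(t,\bx)\otimes\vV(0,\bze)]=\int_{\R^d}\cos(\bk\cdot\bx)\,e^{-|\bk|^{2\bt}|t|}\frac{a(|\bk|)}{|\bk|^{2\al+d-2}}\Pi(\bk)\,d\bk,
\end{equation}
where $a\geq0$ is continuous, has compact support, and $a(0)>0$.
\item[H 3)] $\al<1<\al+\bt$.
\end{itemize}
Such a field has a version which is continuous, smooth in $\bx$, and of sublinear growth in $\bx$ locally uniformly in $t$. Thus (\ref{ode}) has a unique global solution. Set
\[
H:=\frac{\al+2\bt-1}{2\bt}\in\Big(\frac12,1\Big),\qquad
\theta:=H-\frac1{2\bt}=\frac{\al+2\bt-2}{2\bt},
\]
and, for an observation time $T$,
\begin{equation}\label{resc}
\bz(t):=\frac{\bx(Tt)}{\ep T^H},\qquad \ga:=\ep T^{\theta}.
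\end{equation}
The number $\ga$ is the ratio of the displacement $\ep T^H$ to the size $T^{1/(2\bt)}$ of the eddies whose lifetime is $T$.

\begin{theorem}\label{main}
Assume H 1)--H 3). Let $T_n\to\infty$, let $\ep_n>0$ be bounded, and suppose that $\ga_n=\ep_nT_n^\theta\to g\in[0,\infty]$. Then the corresponding processes $\bz_n$ converge in law in $C([0,\infty);\R^d)$, together with all moments at fixed times. The limit $\bZ_g$ is centered, has stationary increments, and its law depends only on $d,\al,\bt,a(0)$ and $g$.
\begin{itemize}
\item[(i)] $\bZ_0$ is the FBM with $\bE[\bZ_0(t)\otimes\bZ_0(t)]=\bD t^{2H}$, where
\begin{equation}\label{D}
\bD=2a(0)\int_{\R^d}\frac{e^{-|\bk|^{2\bt}}-1+|\bk|^{2\bt}}{|\bk|^{2\al+4\bt+d-2}}\,\Pi(\bk)\,d\bk .
\end{equation}
\item[(ii)] If $0<g<\infty$, then $\bZ_g$ is not identically zero and, for every $t>0$,
\begin{equation}\label{tail}
\lim_{R\to\infty}R^{-2}\log P\Big[\sup_{s\leq t}|\bZ_g(s)|>R\Big]=-\infty .
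\end{equation}
In particular $\bZ_g$ is not Gaussian.
\item[(iii)] $\bZ_\infty\equiv\bze$.
\end{itemize}
The boundedness of $\ep_n$ can be dropped if $g=0$ or $\al+2\bt\geq2$.
\end{theorem}

Passing to subsequences we see that, for bounded amplitudes, {\em $\bz_n$ has a nonzero Gaussian limit if and only if $\ep_nT_n^\theta\to0$}. The theorem of \cite{FK1} is the case $T=\ep^{-1/H}$, in which $\ga=T^{-1/(2\bt)}$. (The factor $2$ in (\ref{D}) is missing in the preprint version of \cite{FK1}.)

Replacing $T_n$ by $cT_n$ shows that $\bZ_g(c\,\cdot)$ has the law of $c^H\bZ_{gc^\theta}$. For the equation without a small parameter we therefore obtain the following.

\begin{corollary}\label{cor}
Assume H 1)--H 3), and let $\ep=1$ and $T\to\infty$.
\begin{itemize}
\item[(a)] If $\al+2\bt<2$, then $T^{-H}\bx(Tt)$ converges in law to the FBM $\bZ_0$.
\item[(b)] If $\al+2\bt=2$, it converges to a non-Gaussian process with stationary increments which is self-similar of index $H=1/(2-\al)$. Moreover $\bE|\bx(T)|^2\sim cT^{2/(2-\al)}$ for some $c\in(0,\infty)$.
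\item[(c)] If $\al+2\bt>2$, then $\bE|\bx(T)|^2=o(T^{2H})$.
\end{itemize}
\end{corollary}

On the line $\al+2\bt=2$, $0<\al<1$, this confirms the exponent predicted in \cite{F} and disproves the predicted Gaussian law. In case (c) we do not determine the true order of $\bx(T)$.

\medskip
{\bf Remark.} Part (i) overlaps with \cite{FK2,FK3}. We have not compared the ranges of scalings in detail and claim no priority for that part. To our knowledge parts (ii) and (iii), and hence the sharpness of the condition $\ga\to0$, are new. The Rosenblatt type limits of \cite{KT} concern a different class of fields.

Several tools are borrowed. The forward-backward martingale decomposition is due to Lyons and Zheng \cite{LZ}; see \cite{KLO,GJ} for its use with an antisymmetric drift. Proving uniqueness by commuting the drift with a function of the number operator comes from the graded sector condition \cite{SVY} and from the theory of energy solutions \cite{GP,GPP}. We combine it with the commutator argument of DiPerna and Lions \cite{DL}.

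\section{Wiener chaos and the Lagrangian process}

Constants $C$ never depend on $T$ or $\ga$. The field $\vU_T(t,\bx):=T^{1-H}\vV(Tt,T^{1/(2\bt)}\bx)$ has the covariance (\ref{cov}) with $a$ replaced by $a_T(r):=a(rT^{-1/(2\bt)})$, and
\begin{equation}\label{zode}
\frac{d\bz(t)}{dt}=\vU_T(t,\ga\bz(t)),\qquad\bz(0)=\bze .
\end{equation}
In this equation we allow any $\ga\in\R$.

We realize all the $\vU_T$ on one probability space. Let $\fh$ be the real Hilbert space of $h\in L^2(\R^d;\mathbb{C}^d)$ with $h(-\bk)=\overline{h(\bk)}$, and let $\fh_0$ consist of its elements with bounded support. Let $\xi_t(h)$, $t\in\R$, $h\in\fh$, be the centered Gaussian family with
\[
\bE[\xi_t(h)\xi_s(h')]=\int e^{-|\bk|^{2\bt}|t-s|}\,h\cdot\overline{h'}\,d\bk .
\]
We may assume that the components of $\vU_T$ are
\[
U_{T,j}(t,\bx)=\xi_t(e^{i\bk\cdot\bx}\si_j^T),\qquad
\si_j^T(\bk):=a_T(|\bk|)^{1/2}|\bk|^{1-\al-d/2}\Pi(\bk)\ve_j .
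\]
Define $\si_j$ in the same way with $a(0)$ in place of $a_T$. Incompressibility reads $\sum_jk_j\si_j(\bk)=0$.

Put $\xi=\xi_0$. From now on $L^p$ is the space of real $p$-integrable functionals of $\xi$, and $\ip uw=\bE[uw]$. We use $\|\cdot\|_p$ for the $p$-norm of any random variable. The class $\cC$ of {\em cylinder functions} consists of
\begin{equation}\label{cyl}
\phi=\varphi(\xi(h_1),\dots,\xi(h_m)),\qquad h_1,\dots,h_m\in\fh_0,
\end{equation}
where $\varphi$ is smooth and, with all its derivatives, of polynomial growth. We call $\phi$ a polynomial if $\varphi$ is one.

We recall some standard facts \cite{J,N}. Each $u\in L^2$ is a sum of multiple stochastic integrals with symmetric kernels $u_n(\bk_1,\dots,\bk_n)$. Define commuting self-adjoint operators which multiply the $n$-th kernel by
\[
N=n,\qquad \bK=\bk_1+\dots+\bk_n,\qquad S=|\bk_1|^{2\bt}+\dots+|\bk_n|^{2\bt}.
\]
The generator of $\xi_t$ is $-S$. The translation $\tau_\bx=e^{i\bx\cdot\bK}$ replaces each $h_l$ in (\ref{cyl}) by $e^{i\bk\cdot\bx}h_l$, and its generator is $\nabla=i\bK$. The operators $S$, $\tau_\bx$ and $\nabla$ preserve $\cC$, and the polynomials form a core for $S$.

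The Malliavin derivative $D_\bq u$ has kernels $(n+1)u_{n+1}(\bq,\cdot)$, and we write $D_hu=\int D_\bq u\cdot\overline{h(\bq)}\,d\bq$. For a multiplier $m$ one has
\begin{gather}
D_\bq\, m(N,\bK,S)=m(N+1,\bK+\bq,S+|\bq|^{2\bt})\,D_\bq,\label{shift}\\
\int\|D_\bq u\|_2^2\,d\bq=\ip u{Nu},\qquad\int|\bq|^{2\bt}\|D_\bq u\|_2^2\,d\bq=\ip u{Su},\label{forms}\\
\bE[\xi(h)uw]=\ip{D_hu}w+\ip u{D_hw}.\label{ibp}
\end{gather}

Let $\cH_\pm$ be the Hilbert spaces with norms $\|u\|_\pm^2=\ip u{(1+S)^{\pm1}u}$. They are dual to each other under $\ip\cdot\cdot$. Set
\[
\cB:=\cH_+\cap L^\infty,\qquad \cX:=\cH_+\cap L^4,
\]
each with the sum of the two norms. Let $\cB^1$, resp.\ $\cX^1$, consist of those $u$ for which $u$ and all $\nabla_ju$ belong to $\cB$, resp.\ $\cX$.

By (\ref{forms}) and the chain rule,
\begin{equation}\label{alg}
\|uw\|_+\leq\|u\|_\infty\|w\|_++\|w\|_\infty\|u\|_+ ,
\end{equation}
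so $\cB$ and $\cB^1$ are algebras. By truncation, bounded cylinder functions are dense in $\cX$, and hence in $L^2$ and $\cH_-$. The translations form a strongly continuous group of isometries of $\cX$ preserving the dense subspace $\cC\subset\cX^1$. Averaging over small translations then shows that $\cC$ is dense in $\cX^1$ for the graph norm.

Let $f_j^T:=\xi(\si_j^T)$ be the components of the velocity $\vf^T$ at the origin, and let $A^T\phi:=\vf^T\cdot\nabla\phi$. The variance of $\vf^T$ diverges as $T\to\infty$, but there is a limit in $\cH_-$.

\begin{proposition}\label{prodf}
As $T\to\infty$, $f_j^T$ converges in $\cH_-$ to some $f_j\neq0$. For $\psi\in\cX$ the product $f_j^T\psi$ converges in $\cH_-$ to a limit $f_j\psi$, and $\|f_j\psi\|_-\leq C\|\psi\|_\cX$. In particular, for $\phi\in\cX^1$,
\[
A^T\phi\to A\phi:=\vf\cdot\nabla\phi\quad\mbox{in }\cH_- .
\]
\end{proposition}

{\bf Proof.} We have $\|\xi(h)\|_-^2=\int|h|^2(1+|\bk|^{2\bt})^{-1}d\bk$. By H 3) this integral is finite for $h=\si_j$, so the first claim follows by dominated convergence.

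Split $h\in\fh_0$ as $h^<+h^>$ according to whether $|\bk|\leq1$ or $|\bk|>1$. For $\psi,w\in\cC$, H\"older's inequality and (\ref{forms}), (\ref{ibp}) give
\begin{align}
|\bE[\xi(h^<)\psi w]|&\leq C\|h^<\|_\fh\|\psi\|_4\|w\|_2,\nonumber\\
|\bE[\xi(h^>)\psi w]|&\leq2\big\||\bk|^{-\bt}h^>\big\|_\fh\|\psi\|_+\|w\|_+ .\label{high}
\end{align}
Hence $\|\xi(h)\psi\|_-\leq C\|\xi(h)\|_-\|\psi\|_\cX$ for all $\psi\in\cX$, and the remaining claims follow. \eop

For vector valued $\bG$ write $\ip\vf\bG=\sum_j\ip{f_j}{G_j}$. Then $\ip{A\phi}u=\ip\vf{u\nabla\phi}$ for $\phi\in\cB^1$ and $u\in\cB$. Given $u\in\cB$ and $v\in\cH_-$, we say that $Au=v$ {\em weakly} if
\begin{equation}\label{weak}
\ip{A\phi}u=-\ip v\phi\qquad\mbox{for all }\phi\in\cC .
\end{equation}
By density and Proposition \ref{prodf}, (\ref{weak}) then holds for all $\phi\in\cX^1$, and so for all $\phi\in\cB^1$.

We now pass to the frame of the particle. For $h\in\fh_0$ the field $\xi_t(e^{i\bk\cdot\bx}h)$ has a continuous version which is smooth in $\bx$. For $\phi$ as in (\ref{cyl}) put
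\[
\phi[t]:=\varphi\big(\xi_t(e^{i\bk\cdot\bx}h_1),\dots,\xi_t(e^{i\bk\cdot\bx}h_m)\big)\Big|_{\bx=\ga\bz(t)} .
\]
Thus $z_j(t)=\int_0^tf_j^T[s]\,ds$. Let $\cF_t$ be the $\si$-algebra generated by $\xi_s$, $s\leq t$.

\begin{proposition}\label{lagr}
(a) For each $t\geq0$ the fields $(s,\bx)\mapsto\xi_{t+s}(e^{i\bk\cdot(\bx+\ga\bz(t))}h)$, $h\in\fh_0$, have the same joint law as for $t=0$. In particular the processes $\phi[t]$ are jointly stationary, and $\phi[t]$ has the law of $\phi$.

(b) For $\phi\in\cC$,
\[
\cM_t:=\phi[t]-\phi[0]+\int_0^t(S\phi-\ga A^T\phi)[s]\,ds
\]
is a continuous $\cF_t$-martingale with quadratic variation $2\int_0^t\Gamma(\phi)[s]\,ds$, where $\Gamma(\phi)=\int|\bq|^{2\bt}|D_\bq\phi|^2d\bq$.
\end{proposition}

{\bf Proof.} Part (a) is the stationarity theorem of Port and Stone \cite{PS}; we recall the argument. Let $\Phi$ be the time $t$ flow map of $\ga\vU_T$. Let $F(t,\bx)$ be a bounded functional of the fields shifted by $(t,\bx)$, and let $p$ be a probability density on $\R^d$. By homogeneity,
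\begin{align*}
\bE F(t,\Phi(\bze))&=\bE\iint p(\bx)\,p(\Phi(\bx)-\by)\,F(t,\Phi(\bx))\,d\bx\,d\by\\
&=\bE\iint p(\bx+\by)\,p(\Phi(\bx))\,F(t,\Phi(\bx))\,d\bx\,d\by .
\end{align*}
Since $\Phi$ preserves volume, this equals $\bE\int p(\bx)F(t,\bx)\,d\bx=\bE F(0,\bze)$.

For (b), note that $\xi_t(h)-\xi_0(h)+\int_0^t\xi_s(|\bk|^{2\bt}h)\,ds$, $h\in\fh_0$, are Brownian motions with covariance $2t\int|\bk|^{2\bt}h\cdot\overline{h'}\,d\bk$. This covariance does not change when $h$ and $h'$ are both multiplied by $e^{i\bk\cdot\bx}$. The path $\bz$ is adapted and $C^1$, so (b) follows from the It\^o-Wentzell formula (\cite{Ku}, Section 3.3). \eop

\section{Proof of tightness}

Tightness, by Kolmogorov's criterion, and uniform integrability of all powers of $|\bz(t)|$ both follow from the next lemma. Note also that $\bz$ is centered and has stationary increments, by Proposition \ref{lagr}(a).

\begin{lemma}\label{mom}
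For every $p\geq2$ we have $\|\bz(t)-\bz(s)\|_p\leq C_p|t-s|^H$, uniformly in $T$ and $\ga$.
\end{lemma}

{\bf Proof.} Given $M>0$, split $\vU_T=\vU^<+\vU^>$ according to whether $|\bk|\leq M$ or $|\bk|>M$. Integrating the two parts along the path $\ga\bz$ gives $\bz=\bz^<+\bz^>$. The second part is controlled by the following lemma.

\begin{lemma}\label{fb}
(a) Fix $t_0$, $M$ and $j$. There are standard Brownian motions $W,W'$ on $[0,t_0]$, not necessarily independent, such that
\[
z_j^>=\frac{\nu}{\sqrt2}\,(W+W'),\qquad
\nu^2:=\int_{|\bk|>M}\frac{|\si_j^T|^2}{|\bk|^{2\bt}}\,d\bk\leq CM^{2-2\al-2\bt}.
\]
(b) For $F\in\cC$ and $s,t\geq0$,
\begin{equation}\label{kv}
\Big\|\int_s^{s+t}F[r]\,dr\Big\|_2\leq C(1+t)\|F\|_- .
\end{equation}
\end{lemma}

We first finish the proof of Lemma \ref{mom}. We may take $s=0$. By Proposition \ref{lagr}(a),
\[
\|\bz^<(t)\|_p\leq t\,\|\vU^<(0,\bze)\|_p\leq C_p\,tM^{1-\al}.
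\]
By Lemma \ref{fb}(a), $\|\bz^>(t)\|_p\leq C_p\,t^{1/2}M^{1-\al-\bt}$. For $M=t^{-1/(2\bt)}$ both bounds equal $C_pt^H$. \eop

{\bf Proof of Lemma \ref{fb}.} The law of $(\xi_t)$ is invariant under time reversal. Hence, by Proposition \ref{lagr}(a), the family $\hat\xi_s(h):=\xi_{t_0-s}(e^{i\bk\cdot\ga\bz(t_0)}h)$ has the same law as $\xi_s(h)$. The path $\bz(t_0)-\bz(t_0-s)$ solves (\ref{zode}) with $(\hat\xi,-\ga)$ in place of $(\xi,\ga)$, and the value of $\phi$ along it is $\phi[t_0-s]$. Let $\hat\cM$ be the corresponding martingale from Proposition \ref{lagr}(b). When the two decompositions are added, the boundary terms and the terms containing $A^T$ cancel:
\begin{equation}\label{lz}
2\int_0^t(S\phi)[r]\,dr=\cM_t+\hat\cM_{t_0}-\hat\cM_{t_0-t},\qquad 0\leq t\leq t_0 .
\end{equation}

For $\phi=\xi(\mathbf{1}_{|\bk|>M}|\bk|^{-2\bt}\si_j^T)$ the left side is $2z_j^>(t)$, and $\Gamma(\phi)=\nu^2$ is deterministic. So $\cM$ and $\hat\cM$ are Brownian motions with variance $2\nu^2t$, which gives (a).

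If $F=(1+S)\phi$ with $\phi\in\cC$, then (\ref{lz}) and stationarity bound the left side of (\ref{kv}) by
\[
t\|\phi\|_2+(2t\ip\phi{S\phi})^{1/2}\leq C(1+t)\|\phi\|_+=C(1+t)\|F\|_- .
\]
Such $F$ are dense in $L^2$, and both sides of (\ref{kv}) are continuous for the $L^2$ norm of $F$. This gives (b). \eop

\section{Proof of weak convergence}

{\em The case $g=0$.} Let $\by(t)=\int_0^t\vU_T(s,\bze)\,ds$ be the solution of (\ref{zode}) with $\ga=0$. We claim that for $0<\ga\leq1$
\begin{equation}\label{frozen}
\|\bz(t)-\by(t)\|_2\leq C_t\,\ga^{(\al+\bt-1)/(1+\bt)} .
\end{equation}
Split both paths at $M=\ga^{-1/(1+\bt)}$, and note that $\ga M\leq1$. By Lemma \ref{fb}(a),
\[
\|\bz^>(t)\|_2+\|\by^>(t)\|_2\leq C_tM^{1-\al-\bt}.
\]
The homogeneous Gaussian field $\bx\mapsto M^{\al-2}(\nabla\vU^<)(s,\bx/M)$ has bounded variance and spectrum in the unit ball. By Sobolev's inequality its supremum over a unit cube has bounded moments of each order. Summing moments of an order greater than $d$ over the cubes, we get
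\[
L_s:=\sup_\bx\frac{|\nabla\vU^<(s,\bx)|}{1+M|\bx|},\qquad\|L_s\|_4\leq CM^{2-\al}.
\]
Since $|\vU^<(s,\ga\bz(s))-\vU^<(s,\bze)|\leq\ga|\bz(s)|(1+|\bz(s)|)L_s$, Lemma \ref{mom} yields
\[
\|\bz^<(t)-\by^<(t)\|_2\leq C_t\,\ga M^{2-\al}=C_tM^{1-\al-\bt}.
\]
This proves (\ref{frozen}).

The process $\by$ is Gaussian, with stationary increments and symmetric covariance matrices. By dominated convergence and scaling,
\[
\bE[\by(t)\otimes\by(t)]=2\int\frac{e^{-|\bk|^{2\bt}t}-1+|\bk|^{2\bt}t}{|\bk|^{2\al+4\bt+d-2}}\,a_T(|\bk|)\Pi(\bk)\,d\bk\longrightarrow\bD t^{2H}
\]
as $T\to\infty$. Together with (\ref{frozen}) and tightness this proves the theorem for $g=0$.

\medskip
If $g>0$ and $\ep_n$ is bounded, then $\theta\geq0$. This is our only use of boundedness, and {\em we assume $\theta\geq0$ from now on}. The two remaining cases start from the same representation.

\begin{lemma}\label{dens}
Let $\la>0$, $s\geq0$, and let $G$ be bounded and $\cF_s$-measurable. There is $\rho\in\cB$ with $\|\rho\|_\cB\leq C_\la\|G\|_\infty$ such that, for all $F,\phi\in\cC$,
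\begin{gather}
\ip\rho F=\int_0^\infty e^{-\la t}\,\bE\{G\,F[s+t]\}\,dt,\label{rho}\\
\ip\rho{(\la+S-\ga A^T)\phi}=\bE\{G\,\phi[s]\}.\label{res}
\end{gather}
\end{lemma}

{\bf Proof.} Integrating by parts in $t$ and using (\ref{kv}), we bound the right side of (\ref{rho}) by $C_\la\|G\|_\infty\|F\|_-$. It is therefore represented by some $\rho\in\cH_+$. By stationarity it is also bounded by $\la^{-1}\|G\|_\infty\|F\|_1$, so $\|\rho\|_\infty\leq\la^{-1}\|G\|_\infty$. Equation (\ref{res}) is the Laplace transform of the identity $\bE\{G(\cM_{s+t}-\cM_s)\}=0$. \eop

The weak limits of these $\rho$ are not known to be differentiable, and $\vf$ is not a function. The next lemma shows that the product rule for $A$ holds nevertheless.

\begin{lemma}\label{leib}
Let $u,w\in\cB$ be such that $Au$ and $Aw$ exist weakly in $\cH_-$. Then for every $\phi\in\cB^1$
\begin{equation}\label{leibniz}
\ip{Au}{w\phi}+\ip{Aw}{u\phi}+\ip\vf{uw\nabla\phi}=0 .
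\end{equation}
In particular $\ip{Au}u=0$.
\end{lemma}

For $g=\infty$ we also need to know that a quantity conserved by the limiting steady flow has no mean flux.

\begin{lemma}\label{flux}
If $w\in\cB$ and $Aw=0$ weakly, then $\ip{f_j}w=0$ for $j=1,\dots,d$.
\end{lemma}

We apply these two lemmas first and prove them at the end of the section.

\medskip
{\em The case $0<g<\infty$.} Suppose that $v\in L^2$ and that $\rho\in\cB$ satisfies
\begin{equation}\label{limres}
\ip\rho{(\la+S-gA)\phi}=\ip v\phi,\qquad\phi\in\cC .
\end{equation}
Then $A\rho=g^{-1}(v-(\la+S)\rho)\in\cH_-$ weakly, and Lemma \ref{leib} gives
\begin{equation}\label{energy}
\ip\rho{(\la+S)\rho}=\ip v\rho .
\end{equation}
Applying this to the difference of two solutions, we see that (\ref{limres}) has at most one solution in $\cB$.

Fix bounded $F_1,\dots,F_m\in\cC$ and $\la_1,\dots,\la_m>0$, and write $s_l=t_1+\dots+t_l$. For the $n$-th path define $\rho_l^n$, $1\leq l\leq m$, by
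\[
\ip{\rho_l^n}F=\int_{\R_+^l}e^{-\la_1t_1-\dots-\la_lt_l}\,\bE\{F_1[s_1]\cdots F_{l-1}[s_{l-1}]\,F[s_l]\}\,dt_1\cdots dt_l ,
\]
and put $\rho_0^n=F_0=1$. Apply Lemma \ref{dens} with $s=s_{l-1}$ and $G=F_1[s_1]\cdots F_{l-1}[s_{l-1}]$, and integrate over $t_1,\dots,t_{l-1}$. We find that $\rho_l^n$ is bounded in $\cB$ uniformly in $n$, and that
\[
\ip{\rho_l^n}{(\la_l+S-\ga_nA^{T_n})\phi}=\ip{F_{l-1}\rho_{l-1}^n}\phi,\qquad\phi\in\cC .
\]
Suppose that $\rho_{l-1}^n\to\rho_{l-1}$ weakly in $\cH_+$. Every weak limit point of $\rho_l^n$ lies in $\cB$. By Proposition \ref{prodf} it solves (\ref{limres}) with $\la=\la_l$ and $v=F_{l-1}\rho_{l-1}$. By uniqueness the whole sequence $\rho_l^n$ converges weakly. By induction $\ip{\rho_m^n}{F_m}$ converges, and its limit depends on the model only through $d,\al,\bt,a(0),g$.

Thus the uniformly bounded functions
\[
(t_1,\dots,t_m)\mapsto\bE\{F_1[s_1]\cdots F_m[s_m]\}
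\]
have convergent Laplace transforms. The exponentials span a dense subspace of $L^1(\R_+^m)$, so these functions converge weak-$*$ in $L^\infty(\R_+^m)$. A mixed moment of variables of the form $\int_0^tF[s]\,ds$, with $F\in\cC$ bounded, is a finite sum of integrals of such functions over bounded sets. All these moments therefore converge. As the variables are bounded, they converge jointly in law.

Finally, (\ref{kv}) and Proposition \ref{prodf} give
\[
\limsup_{n\to\infty}\Big\|z_{n,j}(t)-\int_0^tF[s]\,ds\Big\|_2\leq C(1+t)\|f_j-F\|_- ,
\]
and a suitable bounded $F\in\cC$ makes the right side as small as we like. Hence the finite-dimensional distributions of $\bz_n$ converge, to a limit determined by $d,\al,\bt,a(0),g$. By tightness $\bz_n$ converges in law. The properties stated in (ii) are proved in Section \ref{nong}.

\medskip
{\em The case $g=\infty$.} Let $\bZ$ be the limit in law of a subsequence of $\bz_n$. Fix $s\geq0$, $\la>0$ and a bounded continuous function $\chi$ on $\R^d$. Let $\rho^n$ be given by Lemma \ref{dens} with $G=\chi(\bz_n(s))$.

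Divide (\ref{res}) by $\ga_n$ and use Proposition \ref{prodf}. This shows that every weak limit point $\rho\in\cB$ of $\rho^n$ satisfies $A\rho=0$ weakly. By Lemma \ref{flux},
\[
\la\int_0^\infty e^{-\la t}\,\bE\{\chi(\bz_n(s))(z_{n,j}(s+t)-z_{n,j}(s))\}\,dt=\ip{\rho^n}{f_j^{T_n}}\longrightarrow0 .
\]
Lemma \ref{mom} allows us to pass to the limit on the left. Since $\la$ is arbitrary,
\[
\bE\{\chi(\bZ(s))(\bZ(s+t)-\bZ(s))\}=\bze\qquad\mbox{for all }s,t\geq0.
\]
Since $\chi$ is arbitrary, $\bZ(s+t)-\bZ(s)$ is orthogonal to $\bZ(s)$. Therefore, for every $m$,
\[
\bE|\bZ(t)|^2=\sum_{l=1}^m\bE\Big|\bZ\Big(\frac{lt}m\Big)-\bZ\Big(\frac{(l-1)t}m\Big)\Big|^2\leq Ct^{2H}m^{1-2H}.
\]
As $H>1/2$, we conclude that $\bZ\equiv\bze$. This proves (iii).

\medskip
{\bf Proof of Lemma \ref{leib}.} For $r\in(0,1]$ and $\eta\in[0,1]$ let
\[
Q=Q(N,\bK):=e^{-\eta N}e^{-r^2|\bK|^2/2}=e^{-\eta N}\int p_r(\bx)\,\tau_\bx\,d\bx ,
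\]
where $p_r$ is the centered Gaussian density with covariance $r^2\mathbf{I}$. The factor $e^{-\eta N}$ is the Ornstein-Uhlenbeck semigroup. So $Q$ is self-adjoint, is a contraction of $L^\infty$ and of $\cH_+$, and maps $\cB$ into $\cB^1$. It tends strongly to the identity in $\cH_+$ as $(r,\eta)\to0$. Put
\[
\cR(u,\psi):=\ip{AQu}\psi+\ip{AQ\psi}u .
\]
Use (\ref{weak}) for $w$ with the test function $\phi\,Qu$, and for $u$ with the test function $Q(w\phi)$. The sum of the two identities is
\[
\ip{Au}{Q(w\phi)}+\ip{Aw}{\phi\,Qu}+\ip\vf{(Qu)\,w\nabla\phi}=-\cR(u,w\phi).
\]
By (\ref{alg}), the second entries of the three pairings are bounded in $\cH_+$. They converge in $L^2$, hence weakly in $\cH_+$. Thus the left side tends to the left side of (\ref{leibniz}). It remains to prove that, for given $u,\psi\in\cB$, $\cR(u,\psi)\to0$ along some sequence $(r,\eta)\to0$.

Let $J$ be either $\R^d$ or $\{|\bq|>1\}$, and let $\cR_J$ be $\cR$ with $\si_j$ replaced by $\mathbf{1}_J\si_j$. Take first polynomials $u,\psi$. By (\ref{shift}) and incompressibility, $\sum_jD_{\mathbf{1}_J\si_j}\nabla_j=\sum_j\nabla_jD_{\mathbf{1}_J\si_j}$. Hence (\ref{ibp}) gives $\cR_J(u,\psi)=c(u,\psi)+c(\psi,u)$, where
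\begin{align*}
c(u,\psi)&=\sum_j\ip{(QD_{\mathbf{1}_J\si_j}-D_{\mathbf{1}_J\si_j}Q)\psi}{\nabla_ju}\\
&=\sum_j\int_J\ip{\si_j(\bq)\cdot D_\bq\psi}{\Delta_\bq\nabla_ju}\,d\bq .
\end{align*}
Here $\Delta_\bq:=Q(N,\bK)-Q(N+1,\bK+\bq)$, and the last pairing is the Hermitian one.

Introduce the weight $\omega_\bq:=|\bq|^{2\bt}+(1+S)/(N+1)$. By (\ref{shift}) and (\ref{forms}),
\[
\int\|\omega_\bq^{1/2}D_\bq\psi\|_2^2\,d\bq\leq2\|\psi\|_+^2 .
\]
The Cauchy-Schwarz inequality now yields
\begin{equation}\label{comm}
|\cR_J(u,\psi)|\leq C\big(\|\psi\|_+\|\Xi^{1/2}u\|_2+\|u\|_+\|\Xi^{1/2}\psi\|_2\big),
\end{equation}
with the multiplier
\[
\Xi=\Xi_{r,\eta}:=|\bK|^2\int_J\frac{\Delta_\bq^2}{\omega_\bq}\,\frac{d\bq}{|\bq|^{2\al+d-2}} .
\]

{\em Estimate of $\cR$ for $\al+\bt\leq2$.} In this case $0\leq\theta\leq1/2$. Take $J=\R^d$ and $\eta>0$. Since $2\bt\geq2-\al>1$, H\"older's inequality gives $|\bK|^2\leq N^{2-1/\bt}S^{1/\bt}$. By H 3) and scaling,
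\begin{align*}
|\bK|^2\int\frac{d\bq}{\omega_\bq|\bq|^{2\al+d-2}}&=C|\bK|^2\Big(\frac{1+S}{N+1}\Big)^{1-2H}\\
&\leq C(N+1)^{1+2\theta}(1+S)^{1-2\theta}\leq C(N+1)^2(1+S).
\end{align*}
As $|\Delta_\bq|\leq e^{-\eta N}$, it follows that $\Xi_{r,\eta}\leq C_\eta(1+S)$ uniformly in $r$.

For fixed $r,\eta>0$ the form $\cR$ is continuous on $\cH_+\times\cH_+$. For wave numbers $|\bq|>1$ this follows from (\ref{high}). For $|\bq|\leq1$ it follows from the standard bound $\|\xi(h)v\|_2\leq2\|h\|_\fh\|(N+1)^{1/2}v\|_2$, because $(N+1)^{1/2}\nabla Q$ is bounded on $L^2$. Hence (\ref{comm}) extends to all $u,\psi\in\cB$.

As $r\to0$, the multiplier $\Xi_{r,\eta}$ converges pointwise to a limit
\[
\Xi_{0,\eta}\leq C\eta^2e^{-2\eta N}(N+1)^2(1+S).
\]
The right side is at most $C(1+S)$ and tends to zero pointwise as $\eta\to0$. Two applications of dominated convergence in (\ref{comm}) give
\[
\lim_{\eta\to0}\limsup_{r\to0}|\cR(u,\psi)|=0.
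\]

{\em Estimate of $\cR$ for $\al+\bt>2$.} Take $\eta=0$ and $J=\{|\bq|>1\}$. The map $\bK\mapsto\bK e^{-r^2|\bK|^2/2}$ is Lipschitz uniformly in $r$, so $|\bK||\Delta_\bq|\leq C|\bq|$. Thus
\[
\Xi\leq C\int_{|\bq|>1}|\bq|^{4-2\al-2\bt-d}\,d\bq<\infty,
\]
and $\Xi\to0$ pointwise as $r\to0$. By (\ref{high}) the bound (\ref{comm}) again extends to $u,\psi\in\cB$. So $\cR_J(u,\psi)\to0$.

The rest of $\cR$ comes from the vector $\vf^<$ with components $\xi(\mathbf{1}_{|\bq|\leq1}\si_j)$. It satisfies
\[
\|\tau_\bx\vf^<-\vf^<\|_2\leq C|\bx|,\qquad\int\nabla p_r(\bx)\cdot(\tau_\bx\vf^<-\vf^<)\,d\bx=0,
\]
the second relation by incompressibility. Since $\nabla Qu=-\int\nabla p_r(\bx)\tau_\bx u\,d\bx$ and $\nabla p_r$ is odd, translation invariance gives
\[
(\cR-\cR_J)(u,\psi)=\int\nabla p_r(\bx)\cdot\bE\big[\psi\,(\tau_\bx u)(\tau_\bx\vf^<-\vf^<)\big]\,d\bx .
\]
By the second relation we may replace $\tau_\bx u$ by $\tau_\bx u-u$. The expression is then bounded by
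\[
C\|\psi\|_\infty\int|\bx||\nabla p_1(\bx)|\,\|\tau_{r\bx}u-u\|_2\,d\bx,
\]
which tends to zero with $r$.

This proves (\ref{leibniz}). The last assertion of the lemma is the case $w=u$, $\phi=1$. \eop

{\bf Proof of Lemma \ref{flux}.} The idea is that a conserved quantity with nonzero mean flux has copies at arbitrarily small scales, and these force every conserved quantity to be constant in the direction of the flux.

For $\ell>0$ the map $h\mapsto\ell^{d/2}h(\ell\,\cdot)$ is orthogonal on $\fh$. Let $\Lambda_\ell$ be the induced map on functionals of $\xi$. It is multiplicative, preserves laws and preserves $\cC$. Since $\si_j$ is homogeneous,
\[
S\Lambda_\ell=\ell^{-2\bt}\Lambda_\ell S,\qquad\nabla\Lambda_\ell=\ell^{-1}\Lambda_\ell\nabla,\qquad\Lambda_\ell\vf=\ell^{1-\al}\vf .
\]
Thus $\Lambda_\ell$ is bounded on $\cH_\pm$, and $A\Lambda_\ell=\ell^{\al-2}\Lambda_\ell A$ on $\cC$. It follows that $u:=\Lambda_{1/\ell}w$ belongs to $\cB$ and that $Au=0$ weakly.

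Fix $\phi\in\cB^1$ and put $\bG=w\nabla\phi$. By Lemma \ref{leib}, $\ip\vf{u\bG}=0$. Applying $\Lambda_\ell$ to both entries, we get
\begin{equation}\label{twoscale}
\ip\vf{w\,\Lambda_\ell\bG}=0\qquad\mbox{for all }\ell>0 .
\end{equation}
Let $\ell\to\infty$. Unitary dilations of a square integrable kernel tend weakly to zero, so $\Lambda_\ell\bG\to\bE\bG$ weakly in $L^2$. For $\ell\geq1$ we have $\|\Lambda_\ell G_j\|_\cB\leq\|G_j\|_\cB$. By (\ref{alg}), $w\Lambda_\ell\bG$ is bounded in $\cH_+$, and so it converges weakly in $\cH_+$ to $w\,\bE\bG$. Let $\ve$ be the vector with components $\ip{f_j}w$. Then (\ref{twoscale}) gives
\[
\bE[w\,\ve\cdot\nabla\phi]=0\qquad\mbox{for all }\phi\in\cB^1 .
\]
Taking $\phi=e^{-|\bK|^2/2}\psi$ with arbitrary $\psi\in\cB$, we obtain $(\ve\cdot\bK)e^{-|\bK|^2/2}w=0$.

Suppose that $\ve\neq\bze$. For each $n\geq1$ this multiplier is nonzero for almost every $(\bk_1,\dots,\bk_n)$, so $w$ is constant. But then $\ve=\bze$, because $\ip{f_j}1=0$. This contradiction proves the lemma. \eop

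\section{Proof of non-Gaussianity}\label{nong}

It remains to prove the assertions of (ii). Let $0<g<\infty$.

\medskip
{\em The limit is not zero.} Suppose that $\bZ_g\equiv\bze$. For a bounded $F\in\cC$ let $\rho^n$ be given by Lemma \ref{dens} with $s=0$, $\la=1$ and $G=F$. Let $\rho$ be a weak limit point of $\rho^n$. It solves (\ref{limres}) with $\la=1$ and $v=F$. By our assumption and Lemma \ref{mom},
\[
\ip\rho{f_1}=\lim_{n\to\infty}\int_0^\infty e^{-t}\,\bE[Fz_{n,1}(t)]\,dt=0 .
\]
So (\ref{energy}) gives $\|\rho\|_+^2=\ip{F-f_1}\rho$, and therefore $\|\rho\|_+\leq\|F-f_1\|_-$. Returning to (\ref{limres}), we get
\[
|\ip F\phi|\leq\|F-f_1\|_-\,\|(1+S-gA)\phi\|_-,\qquad\phi\in\cC .
\]
Letting $F\to f_1$ in $\cH_-$ we find that $f_1=0$, contrary to Proposition \ref{prodf}.

\medskip
{\em Estimate of the tails.} We use Borell's inequality (\cite{AT}, Theorem 2.1.1). It states that the supremum $Y$ of an almost surely bounded centered Gaussian process with variances at most $v$ has finite mean, and that $P[Y>\bE Y+r]\leq e^{-r^2/(2v)}$ for $r>0$.

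The law of $\bZ_g$ does not depend on the approximating sequence, and depends on $a$ only through $a(0)$. We may therefore take $\ga_n=g$ and assume that $a$ is constant near $0$. Fix $t$, a cutoff $M$ and an integer $m\geq1$. For all large $T$ the field $\vU^<$ does not depend on $T$, and we consider only such $T$. Let $R\geq4m$ be an integer.

We estimate the probability that $\bz$ reaches the boundary of the cube $[-R,R]^d$ by time $t$, and does so first on the face $x_1=R$. The other faces are treated in the same way. Consider the slabs
\[
\Sigma_i=\{\bx\in[-R,R]^d:\ i-1\leq x_1\leq i\},\qquad i=1,\dots,R .
\]
Call $\Sigma_i$ {\em fast} if $U_1^<(s,g\bx)>R/(4t)$ for some $s\in[0,t]$ and $\bx\in\Sigma_i$.

Suppose first that at least $m$ slabs are fast. Then
\[
Y:=\sup\frac1m\sum_{l=1}^mU_1^<(s_l,g\bx_l)>\frac R{4t},
\]
where the supremum is over $s_l\in[0,t]$ and points $\bx_l$ chosen from $m$ different slabs. The variances of these averages are at most
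\[
v_m:=\frac2m\sum_{i=0}^{m-1}b_i,\qquad b_i:=\sup_{|s|\leq t,\ |\bx|\geq g(i-1)}\big|\bE[U_1^<(s,\bx)U_1^<(0,\bze)]\big| .
\]
The spectral densities of these covariances, for $|s|\leq t$, form a compact subset of $L^1(\R^d)$. Since $g>0$, the Riemann-Lebesgue lemma gives $b_i\to0$, and so $v_m\to0$ as $m\to\infty$.

The cube $[-gR,gR]^d$ is covered by $O(R^d)$ unit cubes. The supremum of $|U_1^<|$ over $[0,t]$ times a unit cube has a finite moment of order $2d$, the same for each cube. Hence $\bE Y=O(R^{1/2})$. By Borell's inequality, the probability that at least $m$ slabs are fast is at most
\begin{equation}\label{p1}
\exp\Big\{-(1-o(1))\frac{R^2}{32t^2v_m}\Big\},\qquad R\to\infty .
\end{equation}

Suppose next that fewer than $m$ slabs are fast. The remaining slabs form at most $m$ blocks of consecutive slabs, of total width at least $R-m$. For the $l$-th block let $t_l$ be the first time at which $z_1$ reaches its right end, and let $s_l$ be the last earlier time at which $z_1$ is at its left end. The intervals $[s_l,t_l]\subset[0,t]$ do not overlap, and during each of them the path stays in the corresponding block. So the increments of $z_1^<$ over these intervals add up to at most $R/4$, and
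\[
\sum_l\big(z_1^>(t_l)-z_1^>(s_l)\big)\geq R-m-\frac R4\geq\frac R2 .
\]
Let $\nu_M=CM^{1-\al-\bt}$ be the upper bound for $\nu$ in Lemma \ref{fb}(a). One of the two Brownian motions of that lemma, say $W$, must satisfy
\[
\sup\sum_l\big(W(t_l)-W(s_l)\big)\geq\frac R{2\sqrt2\,\nu_M},
\]
where the supremum is over all families of at most $m$ non-overlapping subintervals of $[0,t]$. Each such sum has variance at most $t$, and the supremum has mean at most $Cm\sqrt t$. By Borell's inequality this case has probability at most
\begin{equation}\label{p2}
2\exp\Big\{-(1-o(1))\frac{R^2}{16t\nu_M^2}\Big\},\qquad R\to\infty .
\end{equation}

The bounds (\ref{p1}) and (\ref{p2}) are uniform in $T$. The set of paths which leave the closed cube by time $t$ is open, so the resulting estimate passes to the limit $\bZ_g$. The cube is contained in the ball of radius $R\sqrt d$, and we obtain
\[
\limsup_{R\to\infty}R^{-2}\log P\Big[\sup_{s\leq t}|\bZ_g(s)|>R\Big]\leq-\frac1d\min\Big\{\frac1{32t^2v_m},\ \frac1{16t\nu_M^2}\Big\}.
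\]
Letting first $m\to\infty$ and then $M\to\infty$ proves (\ref{tail}).

A centered Gaussian process satisfying (\ref{tail}) for all $t$ vanishes identically, and $\bZ_g$ does not. Hence $\bZ_g$ is not Gaussian, and Theorem \ref{main} is proved. \eop

\end{document}
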